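# Lattice Percolation in Aging Tissue: Two Cell Layers Suffice for Coexisting Healthy and Senescent Infinite Clusters

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study a lattice model of aging tissue in which cells die, divide into vacant sites, and turn senescent after $H$ divisions. Simulations have indicated that in bulk 3D samples the senescent cells can form an infinite cluster before the healthy cells lose theirs. Here we prove that such coexistence occurs, and that two cell layers suffice. The result holds for every $H$ and every stack of two or more triangular layers, including the fcc, hcp and simple hexagonal lattices, when division is fast, senescent cells are long-lived, and the tissue is initially dense. In the same regime, the coexistence interval of a single layer, if any, shrinks to a point. We also show that for fast division the healthy cells stop percolating after $H/2+O(\sqrt{H\ln H})$ mean cell lifetimes, whether senescent cells are immortal or die as often as healthy ones. This last result also covers the square and simple cubic lattices.

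# 1. INTRODUCTION

Most cells can divide only a limited number of times,[1] and aging tissues accumulate senescent cells that no longer divide. Clearing such cells lengthens the life of mice,[2] but they are also part of the material that holds a tissue together. Here we ask when senescent cells can form a system-spanning network while the healthy network is still intact.

Privman, Gorshkov and Libert introduced a percolation model of tissue aging in 2D,[3] and then simulated it on the simple cubic lattice.[4] The main finding of Ref. 4, for a limit of 50 divisions, was a time interval with both a healthy and a senescent infinite cluster. Thin slabs were left open, with preliminary evidence that a few layers behave like the bulk. We know of no later treatment of either question. We give a proof of coexistence for every division limit and every thickness down to two layers, for tissues with hexagonally packed layers.

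For independent sites, coexistence in 3D follows from the Campanino–Russo bound on the percolation threshold;[5] see Ref. 6 for recent work including the Ising model. Sharp planar transitions are known for some adsorption and spin dynamics.[7,8] The usual planar arguments need the FKG correlation inequality, which we do not have here, and without it even planar models can exhibit coexistence.[9] Muirhead, Rivera and Vanneuville[10] replaced FKG by sharp thresholds for planar Gaussian fields, and Klausen and Kravitz[11] excluded half-plane coexistence without it. We adapt the strategy of Ref. 10, together with the decision-tree method of Ref. 12 and the enhancement method of Aizenman and Grimmett.[13] The main new ingredient is a bound on the cost of creating one senescent pair. This is delicate because senescence ends a long lineage whose divisions are interlocked in time with those of its neighbors.

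The model is defined in Sec. 2, and the results are stated in Sec. 3. Section 4 treats senescent pairs. Sections 5 and 6 analyze connectivity within a layer, and Sec. 7 the effect of a second layer. Section 8 restores the finite division rate, Sec. 9 addresses the lifespan, and Sec. 10 summarizes.

# 2. THE MODEL AND ITS FAST-DIVISION LIMIT

A *stack* $G$ consists of $L$ triangular-lattice layers, $1\le L\le\infty$. Each layer lies either directly on the preceding one (one contact per site) or in its hollows (three contacts). Sites have at most 12 neighbors, and a ball of radius $r\ge1$ has at most $Cr^3$ sites.

We fix a layer $T$ with origin 0. Its translations and the $120^\circ$ rotation about 0 are symmetries of $G$. We write $\Lambda_r(v)$ for the hexagon of radius $r$ about $v$ in $T$, $\partial\Lambda_r(v)$ for its outermost sites, and $\Lambda_r=\Lambda_r(0)$. If $L\ge2$, we fix a translation $v\mapsto v'$ that takes each site of $T$ to a neighbor in an adjacent layer $T'$. Note that *every neighbor of $v'$ in $T$ is either $v$ or a neighbor of $v$.*

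The dynamics is that of Ref. 4, in continuous time.

- A healthy cell carries a count $k\in\{1,\dots,H\}$ and dies at rate $p$.
- If it has vacant neighbors, it divides at rate $q$ into a uniformly chosen one. Both cells get count $k-1$.
- Cells of count 0 are senescent. They do not divide, and they die at rate $p_s\le p$.

Initially each site independently holds a cell of count $H$ with probability $u_0$, and is otherwise vacant. We choose the time unit so that $p=1$.

Most of the work concerns the *limit process*, which corresponds to $q=\infty$, $p_s=0$, $u_0=1$. Each site $x$ has a rate-1 Poisson death clock, and each ring carries an independent uniform ordering of the neighbors of $x$. We denote these data by $\xi_x$. When the clock of a healthy site $x$ rings, its first healthy neighbor $y$ divides into $x$; we call this a *jump* $y\to x$. If $x$ is senescent or has no healthy neighbor, nothing happens. Senescent cells are thus created in adjacent pairs. The pairs present at time $t$ form a matching $M=M_t$, which grows with $t$.

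We will use three elementary tools.

*Chains.* A chain is a sequence of death rings at increasing times and distinct sites, with consecutive sites within distance 2. In the limit process information travels only along chains. Counting site sequences gives

$$P(\text{a chain of } n \text{ rings in } [0,t] \text{ starts at a given site})\le (Ct)^n/n!. \tag{1}$$

Hence the process is well defined, and is the local limit of the processes on finite pieces of $G$.

*Blocks.* Suppose that the blocks of a periodic partition are declared good or bad, with dependence of bounded range. If each is good with probability close enough to 1, depending only on that range, then almost surely good blocks percolate and bad blocks form only finite clusters, even through corners.[14] In 2D, good circuits then surround every finite set.

*Lineages.* For integers $k,s$, call $x$ *viable* at time $t$ if some trajectory in $[t-s,t]$ ends at $x$, makes at most $k$ nearest-neighbor steps, and never rests on a site while its death clock rings. At least $s-k$ unit time intervals contain no step, so

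$$P(x\text{ is viable})\le\binom{s+k}{k}12^k e^{k-s}. \tag{2}$$

A healthy cell whose ancestor at time $t-s$ had count at most $k$ occupies a viable site. (In the limit process this applies to cells with a healthy neighbor.) Take $k=H$ and $s$ large. The block criterion then gives a time $t_{\max}$, independent of $q,p_s,u_0$, after which healthy cells do not percolate.

# 3. NEW FEATURES SPECIFIC TO TWO OR MORE LAYERS

Let $\varepsilon=\max(1/q,\;p_s,\;1-u_0)$.

**Theorem 1.** *For every stack and every $H\ge1$ there is a time $t_c\in(0,\infty)$ with the following properties.*

*(a) If $L\ge2$, there is $\delta>0$ such that, for every $\eta\in(0,\delta)$ and all sufficiently small $\varepsilon$, at each time $t\in[t_c+\eta,\,t_c+\delta]$ both the healthy and the senescent cells almost surely have an infinite cluster.*

*(b) If $L=1$, then for every $\eta>0$ and all sufficiently small $\varepsilon$, at each time with $|t-t_c|\ge\eta$ they almost surely do not both have one.*

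The width $\delta$ does not depend on $\varepsilon$. The next result locates the interval.

**Theorem 2.** *Consider the square lattice, the simple cubic lattice, or a stack whose sites all have the same number of neighbors. There is a constant $C_0$ such that the following holds for all large $H$, with*

$$t_\pm=H/2\pm C_0\sqrt{H\ln H}.$$

*If $1/q$ and $1-u_0$ are small enough, depending on $H$, then for every $p_s\in[0,1]$ the healthy cells almost surely percolate at each time $t\le t_-$, and almost surely fail to percolate at each time $t\ge t_+$. For stacks, $t_-\le t_c\le t_+$.*

Sections 4–7 concern the limit process. There, $t$ lies in a compact subinterval of $(0,\infty)$, and positive constants $c,C,K$ depend only on this interval, $G$ and $H$.

# 4. ADDING AND REMOVING SENESCENT PAIRS

**Lemma 1.** *Let $e$ be an edge, and let $\mathcal E$ be a measurable set of matchings that leave both ends of $e$ uncovered. Then*

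$$P(M\in\mathcal E+e)\le K\,P(M\in\mathcal E,\text{ an end of } e \text{ has count }1),\qquad P(M\in\mathcal E)\le K\,P(M\in\mathcal E+e).$$

*The same $K$ serves on every finite piece of $G$.*

*Proof.* It suffices to treat a finite piece and a single matching $m$. A *history* $h$ is the list of jumps in $[0,t]$, with their times. Its probability density is

$$W(h)=\exp\Big(-\int_0^t Z(\tau)\,d\tau\Big)\prod_{\text{jumps}}\frac1\nu .$$

Here $Z$ counts the healthy sites that have a healthy neighbor, and $\nu$ counts the healthy neighbors of the jump's target.

The descendants of an initial cell form a *clone*. A clone makes fewer than $2^H$ jumps and stays within distance $H$ of its founder, so each site takes part in a bounded number of jumps. Suppose that $h$ and $g$ differ only by jumps inside a set $R$, and at all times have the same healthy sites outside $R$. Then

$$C^{-|R|}\le W(h)/W(g)\le C^{|R|}. \tag{3}$$

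If $M(h)=m+e$, delete the jump that created $e$. No later jump involves its ends, so we obtain a history with matching $m$ in which the parent retains count 1. Integrating over the time and direction of the deleted jump proves the first inequality.

To create a pair we need free time at the end of the history. Let $\gamma_x$ be the time from the last jump involving $x$ to $t$, with $\gamma_x=t$ if there is none. Put $\phi_x=\ln(t/\gamma_x)\ge0$. An uncovered edge $xy$ becomes a pair if we append $k\le H$ jumps $y\to x$, where $k$ is the count of $y$. The allowed times have volume

$$\min(\gamma_x,\gamma_y)^k/k!\ \ge\ c\,e^{-H(\phi_x+\phi_y)}.$$

Let $\mathcal G(m,R)$ consist of the histories $g$ with $M(g)\subset m$ for which all missing pairs lie in $R$. Append the missing pairs as above. A resulting history arises from at most $C^{|R|}$ choices of $g$, so Equation (3) gives

$$P(M=m)\ge C^{-|R|}\int_{\mathcal G(m,R)}W(g)\exp\Big(-H\sum_{z\in R}\phi_z(g)\Big)dg. \tag{4}$$

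Apply this to $m+e$, with $R=e=\{x,y\}$. By Jensen's inequality, the second assertion follows once we show that

$$E(\phi_x\mid M=m)\le C. \tag{5}$$

Let $B_r$ be the ball of radius $r$ about $x$, and put $R=B_{r+2H}$. Given $h$ with $M(h)=m$, erase all jumps of the clones founded in $B_{r+H}$. The remaining list $g$ is a valid history. Indeed, by induction over the jumps, a site held in $h$ by a retained clone has the same count in $g$, and every other site is healthy in $g$. Thus each retained jump still has its parent and a healthy target.

The erased jumps lie in $R$, and $g\in\mathcal G(m,R)$. Moreover, $\phi_z(g)\le\phi_z(h)$ everywhere, and $\phi_z(g)=0$ on $B_r$. A jump is the last one for at most two sites. Therefore $\exp(\frac14\sum_{B_r}\phi_z(h))$ is at most the product of $\sqrt{t/(t-\tau)}$ over the erased jump times $\tau$. The integral of this product over all lists of jumps on at most $12|R|$ directed edges is at most $e^{24t|R|}$. Equations (3) and (4) now yield

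$$E\Big[\exp\Big(\tfrac14\sum_{B_r}\phi_z-H\sum_{R\setminus B_r}\phi_z\Big)\,\Big|\,M=m\Big]\le C^{|R|}.$$

Put $a_r=E(\sum_{B_r}\phi_z\mid M=m)$. Jensen's inequality gives

$$a_r\le\frac{4H}{4H+1}\,a_{r+2H}+C(r+2H)^3 .$$

On a finite piece $a_r$ is bounded in $r$. Iteration therefore bounds $a_0$ by a convergent series that depends neither on the piece nor on $m$. This proves Equation (5). ∎

The last step is in the spirit of Dobrushin's a priori bounds for unbounded spins.[15]

# 5. SHARP PERCOLATION TRANSITIONS WITHIN A LAYER

Call a site of $T$ *white* if it is healthy and has a healthy neighbor in $T$, and *black* otherwise. A healthy black site is encircled by six senescent sites. Hence an infinite black path implies an infinite senescent cluster.

Any site can be blackened by adding one pair, and whitened by removing at most two. Neither operation changes any color in the opposite direction. The arguments of Secs. 5 and 6 are written for black, and apply equally to white with the direction of time reversed.

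Let $0\le n<N$, $D=\Lambda_N\setminus\Lambda_{n-1}$ (with $\Lambda_{-1}$ empty) and $X\subset\partial\Lambda_n$. Let $A$ be the event that a black path in $D$ joins $X$ to $\partial\Lambda_N$. Let $\pi_e$ be the probability that $e$ is *pivotal*: both ends are uncovered, $M\notin A$, and $M+e\in A$.

An uncovered edge becomes a pair at rate at most 2, and at rate at least $1/12$ if an end has count 1. By Lemma 1,

$$\frac{d}{dt}P(A)\ge c\sum_e\pi_e. \tag{6}$$

The *influence* $I_x$ is the probability that, given all the data except $\xi_x$, the event $A$ has conditional probability strictly between 0 and 1.

**Lemma 2.** *We have $\sum_xI_x\le C\sum_e\pi_e$ and $\max_xI_x\le C\max_e\pi_e$.*

*Proof.* Call a hexagon $U$ of radius $r$ pivotal if $A$ holds when $U$ is recolored black and fails when it is recolored white. Let $\Gamma$ consist of the sites of $U\cap D$ that have a neighbor in $T$ outside $U\cap D$, or lie on the horizontal axis through 0. Then $|\Gamma|\le Cr$.

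The set $\Gamma$ meets each component of $U\cap D$ in a connected set. Indeed, a component has a connected outer boundary and at most one inner boundary, which surrounds 0, and the axis joins the two. Also, each stretch of a crossing path inside $U\cap D$ begins and ends in $\Gamma$. Recoloring $\Gamma$ thus has the same effect on $A$ as recoloring $U$.

Suppose $U$ is pivotal. If $A$ fails, blacken $\Gamma$ by adding pairs one at a time. If $A$ holds, whiten $\Gamma$ by removing pairs. At some step the pair is pivotal. There are at most $C^r$ such sequences of moves, each of length at most $Cr$, so Lemma 1 gives

$$P(U\text{ is pivotal})\le C^r\max_{e\text{ within distance 2 of }U}\pi_e. \tag{7}$$

We next decouple pivotality from long chains; related estimates appear in Refs. 8 and 16. Put $r_j=4^j$ for $j\ge1$. Call the shell $\{z:r_j\le d(x,z)<r_{j+1}\}$ *sealed* if it contains no chain of $r_j$ rings. By Equation (1), it is unsealed with probability at most

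$$b_j=Cr_j^3(Ct)^{r_j}/r_j!.$$

Set $b_0=1$, and let $J(x)$ be the index of the first sealed shell.

If shell $j$ is sealed, colors at distance at least $r_{j+1}$ from $x$ do not depend on the data at distance less than $r_j$. These inner data decide whether shell $j-1$ is sealed. For any event $F$ determined by those outer colors, independence therefore gives

$$P(J(x)=j,\ F)\le b_{j-1}P(F). \tag{8}$$

Let $U_j(x)$ be a hexagon of radius at most $Cr_j$ that covers the sites of $T$ at distance less than $r_{j+1}$ from $x$. Center it at $x$ if $x\in T$, and take it empty if there are no such sites. If $J(x)=j$, then $\xi_x$ can affect $A$ only when $U_j(x)$ is pivotal. Equations (7) and (8) give

$$I_x\le\sum_j b_{j-1}C^{r_j}\max_{d(x,e)\le Cr_j}\pi_e .$$

The factorial in $b_{j-1}$ dominates every $C^{r_j}$, and both assertions follow. ∎

We use two inequalities for finite products of probability spaces. The first[17] states that

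$$P(A)(1-P(A))\le\sum_x\rho_xI_x, \tag{9}$$

where $\rho_x$ is the probability that a given algorithm determining $A$ reads $\xi_x$. The second (Ref. 18, in the form proved in Ref. 19) states that

$$\sum_xI_x\ge c\,P(A)(1-P(A))\ln\big(1/\max_xI_x\big). \tag{10}$$

We apply both on a large finite piece of $G$, where our estimates hold with the same constants, and then let the piece grow. Only finitely many local probabilities enter the resulting bounds.

**Lemma 3.** *There are times $0<t_b\le t_w<\infty$ such that black sites percolate for $t>t_b$ and white sites percolate for $t<t_w$. The probability of a path from 0 to $\partial\Lambda_N$ decays exponentially in $N$ for black if $t<t_b$, and for white if $t>t_w$.*

*Proof.* Let $\theta_N$ be this probability for black. For $1\le k\le N$, determine the event by exploring the black clusters of $\partial\Lambda_k$ in $\Lambda_N$. To learn the color of $v$, read the data around $v$ out to the end of its first sealed shell.

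If $v$ is examined, then $U_j(v)$ meets $\partial\Lambda_k$ or is joined to it by a black path outside $U_j(v)$. Blackening the boundary and one radius of $U_j(v)$ then produces a black path from $v$ to distance $\ell$, the distance in $T$ from $v$ to $\partial\Lambda_k$. By Equation (8) and Lemma 1,

$$P(v\text{ is examined},\ J(v)=j)\le b_{j-1}C^{r_j}\theta_\ell .$$

Sum over $k$, over the sites $v$ within distance $r_{j+1}$ of $x$, and over $j$. The average of $\rho_x$ over $k$ is then at most $(C/N)\sum_{\ell<N}\theta_\ell$. Each color has probability at least $c$ at the origin, so $1-\theta_N\ge c$. Equations (6), (9) and Lemma 2 give

$$\frac{d\theta_N}{dt}\ge\frac{cN}{\sum_{\ell<N}\theta_\ell}\,\theta_N .$$

By Lemma 3.1 of Ref. 12, a bounded convergent sequence of increasing functions obeying this inequality has a threshold, with exponential decay below it and a positive limit above it. This defines $t_b$, and likewise $t_w$.

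Every black site is within distance 2 of a clock that has rung, so the block criterion gives $t_b>0$. Also $t_w\le t_{\max}$. Finally, every rhombus is crossed by one of the colors. They cannot both decay exponentially, so $t_b\le t_w$. ∎

# 6. COINCIDENCE OF THE TWO TRANSITIONS

Draw the sites of $T$ as hexagonal tiles. The boundaries between the colors are disjoint simple curves, or *interfaces*, which we orient with black on the left. A *cone* is a $120^\circ$ sector bounded by lattice directions.

**Lemma 4.** *At each time $t>0$, almost surely:*

*(a) there is at most one infinite cluster of each color, and at most one infinite interface;*

*(b) no cone is avoided by both an infinite black path and an infinite white path.*

*Proof.* Part (a) follows Burton and Keane.[20] By ergodicity, the number of infinite black clusters is almost surely constant. By Lemma 1, blackening a hexagon turns an event of positive probability into another such event. This excludes a finite number greater than one. An infinite number would produce a cluster with at least three ends, which is impossible for a translation-invariant process on $T$.[21] Two infinite interfaces would cut the plane into three regions, each containing an infinite cluster, so there is at most one.

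For (b), two such paths have an infinite interface ray between them that avoids the cone. Consider the event that some outgoing ray avoids a given cone. Changing finitely many $\xi_x$ changes finitely many colors, so this event has probability 0 or 1. If the probability were 1, it would also be 1 for the two rotated cones. These three cones cover $T$, while by (a) all outgoing rays eventually coincide. The probability is therefore 0. Incoming rays are treated in the same way. ∎

**Lemma 5.** *The two thresholds agree: $t_b=t_w$.*

*Proof.* We use Zhang's argument,[22] with a sharp threshold in place of FKG. Divide $\partial\Lambda_n$ into three arcs related by rotation, each consisting of two sides. Take $X$ to be one arc, and $N\ge2n$. We first show that, for each $t$,

$$\mu_n(t):=\sup_{N\ge2n}\max_e\pi_e\longrightarrow0\qquad(n\to\infty). \tag{11}$$

A pivotal edge has an end $v\in T$ and changes colors only in $\Lambda_2(v)$. Fix a large $r$ and distinguish two cases.

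*The hexagon $\Lambda_r(v)$ lies in the interior of $D$.* In the configuration without $e$, two distinct black clusters of $\Lambda_r(v)$ join $\Lambda_3(v)$ to $\partial\Lambda_r(v)$. By Lemma 4(a), the probability of this tends to 0 as $r\to\infty$.

*The site $v$ is within distance $r$ of the boundary of $D$.* Without $e$, a black path in $D$ leads from $\Lambda_3(v)$ to distance $n/4$. By planar duality, there is also a connected white set in $D$ that meets every path from $X$ to $\partial\Lambda_N$. It meets $\Lambda_2(v)$, since $e$ is pivotal. Its diameter is at least $n$, since it meets the radial lines from two corners in $X$. Hence a white path in $D$ also reaches distance $n/4$.

Within that distance of $v$, the set $D$ avoids a cone whose apex is within $r+1$ of $v$. There are finitely many such cones relative to $v$. By Lemma 4(b), the probability of this case tends to 0 as $n\to\infty$. Letting $r\to\infty$ afterwards proves Equation (11).

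Suppose now that $t_b<t_1<t_2<t_3<t_w$. At time $t_1$, symmetry gives $P(A)\ge\frac13\lim_N\theta_N>0$. Equations (6), (10) and Lemma 2 give

$$\frac{d}{dt}\ln\frac{P(A)}{1-P(A)}\ge c\,\max\Big(0,\ \ln\frac1{C\mu_n(t)}\Big).$$

By Equation (11) and Fatou's lemma, $P(A)\to1$ at time $t_2$, uniformly in $N\ge2n$. The same holds for white, starting from $t_3$.

Fix a large $n$ and let $N\to\infty$. By the union bound, with positive probability each of the three arcs emits both a black and a white infinite path in $T\setminus\Lambda_{n-1}$. Between the two starting points on an arc, an odd number of interfaces leave the hexagon. They cannot cross the two paths, so at least one never returns. We obtain three disjoint interface rays, contradicting Lemma 4(a). ∎

We define $t_c=t_b=t_w$. By exponential decay and duality, the probability of a lengthwise crossing of a $2n\times n$ lattice parallelogram tends to 1 **for white if $t<t_c$, and for black if $t>t_c$**.

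# 7. THE ROLE OF THE SECOND LAYER

Let $L\ge2$. Call $v\in T$ *bridged* if $v'$ is healthy, and $w'$ is healthy for every healthy neighbor $w\in T$ of $v$. A path of healthy or bridged sites in $T$ yields a healthy path in $T\cup T'$, which passes over each senescent stretch through $T'$.

**Lemma 6.** *There is $\delta>0$ such that the probability of a lengthwise crossing of a $2n\times n$ parallelogram by healthy or bridged sites tends to 1, uniformly for $t\in[t_c,t_c+\delta]$.*

*Proof.* Mark the sites of $T$ independently with probability $\lambda$. Call a site *open* if it is healthy, or is both marked and bridged. Let $f(t,\lambda)$ be the probability of an open crossing. We claim that

$$-\partial_tf\le C_1\,\partial_\lambda f\qquad\text{for } t\in[t_c/2,2t_c],\ \ \lambda\in[1/3,2/3], \tag{12}$$

with $C_1$ independent of $n$.

The left side is at most twice the expected number of uncovered edges $e$ whose addition destroys the crossing. By Russo's formula,[22] $\partial_\lambda f$ is the expected number of sites whose mark decides the crossing. By Lemma 1, it suffices to produce such a site near each such edge by a bounded number of local changes of pairs and marks.

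Erase the marks within distance 10 of $e$, one at a time. If the crossing is lost at some step, we are done. Otherwise, with these marks erased, the crossing exists for $M$ and not for $M+e$.

Close the ends of $e$ in $T$ one at a time. We find an end $v$ and a pattern $\sigma\subset T$ of senescent sites, containing $v$, such that there is no crossing but opening $v$ creates one. The site $v$ has a closed neighbor $y$ in the parallelogram, since otherwise a crossing could go around $v$. This neighbor belongs to $\sigma$.

We now realize $\sigma$ by a matching in which $v$ is bridged. Remove from $M$ the pairs that cover $y$, $v'$, or $w'$ for a neighbor $w\in T$ of $v$. Add the pair $vy$. A bounded number of sites $z\in\sigma$ are now uncovered, and we treat them in turn:

- If $z'$ is paired with a site $\tilde z\in T$, replace that pair by $z\tilde z$. This is an edge, by the property of stacks noted in Sec. 2.
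- Otherwise, remove the pair covering $z'$, if there is one, and add $zz'$.

Each step covers $z$, uncovers no site of $T$, and covers no new site of $T'$ other than $z'$. At the end the senescent set in $T$ is exactly $\sigma$. The site $v'$ is uncovered, and so is $w'$ for each healthy neighbor $w$ of $v$. Thus $v$ is bridged.

All changes lie within distance 5 of $e$, so no marked site changes its status. The mark at $v$ therefore decides the crossing, which proves Equation (12).

Put $\delta=\min(t_c/2,\,1/(6C_1))$. By Equation (12), $f$ does not decrease along the line $\lambda=\frac13+C_1(t-t_c+\delta)$. Hence, for $t\in[t_c,t_c+\delta]$,

$$f(t,1)\ge f(t_c-\delta,\tfrac13).$$

The right side is at least the probability of a white crossing at time $t_c-\delta$, which tends to 1. ∎

# 8. FINITE DIVISION RATE AND THE ROLE OF VACANCIES

We build the original model from rate-1 death clocks and rate-$q$ division clocks. A death ring kills a healthy occupant. With probability $p_s$ the ring is *strong*, and would kill a senescent occupant too.

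For a finite set $Q$, let $\mathcal F$ be the following event. All sites of $Q$ are initially occupied, and after each death ring in $Q$ before time $t$, the division clocks of all neighbors of that site ring before the next death ring in $Q$ and before $t$. For fixed $Q$, we have $P(\mathcal F)\to1$ as $q\to\infty$ and $u_0\to1$, uniformly for bounded $t$.

Given $\mathcal F$ and the death clocks, the orders in which these neighbors first ring are independent and uniform. We use them as the orderings of a limit process, with fresh orderings outside $Q$ or when $\mathcal F$ fails.

Call a death ring *exposed* if it ends a chain in $Q$ that starts within distance 2 of the complement of $Q$. Let $V(\tau)$ consist of this complement and the sites of the exposed rings up to time $\tau$. Call a vacancy *enclosed* if all its neighbors are senescent.

**Lemma 7.** *Suppose that $\mathcal F$ holds and that, up to time $t$, either (i) no ring in $Q$ is strong, or (ii) no unexposed ring in $Q$ creates a pair in the limit process. Then at time $t$ the two processes agree at distance at least 2 from $V(t)$, except that in case (i) a healthy cell of the limit process may be an enclosed vacancy in the original model.*

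*Proof.* We use induction over the death rings in $Q$. We add to the hypothesis that, just before each such ring, every vacancy outside $V$ is enclosed.

Exposed rings, deaths outside $Q$, and divisions into $V$ affect only sites within distance 1 of $V$. An unexposed ring occurs at a site $x$ at distance at least 3 from $V$, so the hypothesis applies to $x$ and its neighbors. If $x$ is senescent or an enclosed vacancy, neither process changes.

Otherwise $x$ is vacated, and its healthy neighbors have no other vacant neighbor. The first of them whose division clock rings fills $x$ before the next death ring in $Q$, exactly as in the limit process. If there is no healthy neighbor, $x$ becomes enclosed, and in case (i) it stays so. In case (ii) there are no senescent cells at distance at least 2 from $V$, so enclosed vacancies do not arise outside $V$. ∎

The same induction shows that the limit process at distance at least 2 from $V$ is determined by the data in and adjacent to $Q$.

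*Proof of Theorem 1.* Complete the configuration of the original model by counting enclosed vacancies as healthy. This changes neither the senescent clusters nor the infinite healthy clusters.

For (a), assign to each $i\in\mathbb Z^2$ the parallelograms $ni+[0,2n]\times[0,n]$ and $ni+[0,n]\times[0,2n]$, in lattice coordinates of $T$. Let $Q$ consist of the sites within distance $n$ of them. Call $i$ good if:

1. $\mathcal F$ holds and no ring in $Q$ is strong;
2. no exposed ring is within distance 4 of the parallelograms;
3. in the limit process, each parallelogram has a black lengthwise crossing, and also one by healthy or bridged sites.

The dependence range of these events is bounded independently of $n$ and $\varepsilon$. By Equation (1), Sec. 6 and Lemma 6, we can fix $n$ so that conditions 2 and 3 are as likely as we wish for all $t\in[t_c+\eta,t_c+\delta]$. For this $n$, condition 1 is as likely as we wish once $\varepsilon$ is small. Hence good blocks percolate.

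By Lemma 7, their crossings are all present in the one completed configuration. Crossings of the same kind in neighboring good blocks are connected, by planarity. We thus obtain an infinite black path and an infinite path of healthy or bridged sites. These give the two infinite clusters.

For (b), require in condition 3 only white crossings when $t\le t_c-\eta$, and only black crossings when $t_c+\eta\le t\le t_{\max}$. Circuits of that color then surround every finite set. In a single layer, white circuits block the senescent cells, and black circuits block the healthy cells. After $t_{\max}$ the healthy cells do not percolate in any case. ∎

# 9. DURATION OF THE HEALTHY STATE

*Proof of Theorem 2.* Lemma 7 and the tools of Sec. 2 apply to all the lattices in the theorem. In this section, constants do not depend on $H$.

First run the limit process with no bound on divisions, and trace the lineage of a cell backward from time $\tau$. It meets a division at rate 1 from the clock of its current site. It also meets one at rate $z\cdot(1/z)=1$ from rings of the $z$ neighbors that select this site as parent. The number of divisions in the lineage is therefore Poisson with mean $2\tau$.

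Put $a=4\sqrt{H\ln H}$ and $t_0=(H-a)/2$. Use blocks of side $n=H^2$, and let $Q$ consist of the sites within distance $n$ of a block, so that $|Q|=O(H^6)$. A Poisson variable of mean $\mu$ deviates from $\mu$ by at least $b$ with probability at most $2e^{-b^2/[2(\mu+b)]}$. Consequently, with probability $1-O(1/H)$:

- no ring in $Q$ before $t_0$ produces a cell with $H$ or more divisions in its lineage;
- at time $t_0$, every cell in $Q$ has at least $H-2a$ divisions in its lineage.

The first property implies condition (ii) of Lemma 7. Indeed, away from $V$ the processes with and without the bound agree until an unexposed ring creates a pair. By Equation (1), with probability tending to 1 no exposed ring before $t_0$ is within distance $H+2$ of the block.

Choose $1/q$ and $1-u_0$ so that $P(\mathcal F)\ge1-1/H$ for $t\le t_0$. At each such time, the block is then entirely healthy on a locally determined event of probability tending to 1. Nothing here depends on $p_s$. The block criterion gives healthy percolation.

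Likewise, at time $t_0$ all cells within distance $H$ of the block have counts at most $k=\lceil2a\rceil$, on such an event. For $t\ge t_0+10k$, a healthy cell in the block must then occupy a viable site, with $s=10k$. By Equation (2), each site is viable with probability at most

$$(132\,e^2)^k e^{-10k}\le e^{-3k}.$$

Since $H^6e^{-3k}\to0$, healthy cells are confined to rare bad blocks and do not percolate.

Both conclusions also hold for the limit process. For stacks they give $t_0\le t_c\le t_0+10k$. ∎

# 10. SUMMARIZING DISCUSSION

The coexistence of healthy and senescent infinite clusters, previously observed in bulk simulations for $H=50$, has been proved here for every $H$ and for tissues only two cells thick. Within a hexagonally packed layer, senescent cells begin to percolate exactly when healthy cells cease to. A second layer provides bridges that keep the healthy network connected for a strictly longer time.

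For fast division, the healthy network lasts for a time close to $H/(2p)$ in the original units. Varying $p_s$ between 0 and $p$ changes this lifespan by a fraction at most of order $\sqrt{(\ln H)/H}$. In this regime, the benefit of clearing senescent cells is thus a finite-$H$ correction.

Our constants are not explicit, and we do not claim that the values $q=5p$ or $p_s=p/3$ simulated in Ref. 4 lie in the proven range. Theorem 1 also relies on the duality of the triangular lattice. For the simple cubic lattice, Theorem 2 applies, but coexistence remains a numerical observation.

# REFERENCES

1. L. Hayflick and P. S. Moorhead, Exp. Cell Res. **25**, 585 (1961).
2. D. J. Baker et al., Nature **530**, 184 (2016).
3. V. Privman, V. Gorshkov and S. Libert, *Lattice percolation approach to numerical modeling of tissue aging*, arXiv:1504.03576.
4. V. Gorshkov, V. Privman and S. Libert, *Lattice percolation approach to 3D modeling of tissue aging*, arXiv:1606.01788.
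5. M. Campanino and L. Russo, Ann. Probab. **13**, 478 (1985).
6. J. Jiang and S. Lang, *Coexistence of infinite clusters for percolation and Ising model on $\mathbb Z^d$*, arXiv:2609.29806.
7. C. J. E. Daniels and M. D. Penrose, *Percolation of even sites for enhanced random sequential adsorption*, arXiv:1508.07965.
8. C. Alves, G. Amir, R. Baldasso and A. Teixeira, *Percolation phase transition on planar spin systems*, arXiv:2105.13314.
9. O. Häggström and P. Mester, Electron. Commun. Probab. **14**, 42 (2009).
10. S. Muirhead, A. Rivera and H. Vanneuville, with an appendix by L. Köhler-Schindler, *The phase transition for planar Gaussian percolation models without FKG*, arXiv:2010.11770.
11. F. R. Klausen and N. Kravitz, *Half-plane non-coexistence without FKG*, arXiv:2602.12261.
12. H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019); arXiv:1705.03104.
13. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
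14. T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).
15. R. L. Dobrushin, Theory Probab. Appl. **15**, 458 (1970).
16. H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo, Duke Math. J. **172**, 839 (2023).
17. R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio, *Every decision tree has an influential variable*, Proc. 46th IEEE FOCS, 31 (2005).
18. J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial, Israel J. Math. **77**, 55 (1992).
19. G. R. Grimmett, S. Janson and J. R. Norris, *Influence in product spaces*, arXiv:1207.1780.
20. R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).
21. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Exercise 7.24.
22. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
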